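# Cut paths and multi-safe walks in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=(V,E)$ be a strongly connected graph with $n$ nodes and $m$ arcs. A *cut path* is a path that all walks between some two nodes traverse without interruption. A walk is *multi-safe* if it occurs in every set of closed walks covering $V$. Cairo et al. (STACS 2023) identify all maximal multi-safe walks in $O(mn)$ time and list them in $O(mn+o)$ time, where $o\in O(n^3)$ is the output length. They ask for a linear output-sensitive algorithm, and for bounds and algorithms for cut paths themselves.

We identify all maximal multi-safe walks in $O(m)$ time and list them in optimal $O(m+o)$ time. The same bounds hold for covers by at most $k$ closed walks, for every $k$, and for any prescribed set of nodes and arcs to be covered. They also hold for maximal cut paths. We further prove that there are at most $2n-2$ maximal cut paths and at most $n$ maximal multi-safe walks, each family of total length $O(n^2)$. These bounds are tight.

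The main tool is a telescoping formula. It expresses the number of closed walks needed to avoid a cut path through the effects of deleting its arcs and nodes one at a time.

## 1 Introduction

### 1.1 Motivation

An arc of a strongly connected graph is a *cut arc* if deleting it destroys strong connectivity. There are at most $2n-2$ cut arcs, and they can be found in linear time [9]. The components left by each single deletion can also be counted in linear total time [7].

Cairo, Khan, Rizzi, Schmidt, Tomescu and Zirondelli [3] extended this notion from arcs to paths. They used it to decide which walks of a genome assembly graph must occur in every reconstruction. Their algorithm spends linear time on each of up to linearly many candidate walks. We show that one linear-time preprocessing serves all candidates.

### 1.2 Overview of cut paths

A walk $P$ of positive length is a *cut path* if there are nodes $u,v$ such that every $u$-$v$ walk contains $P$ as a subwalk. A walk is *maximal* in a family if it is not a proper subwalk of another member. To *identify* a family means to compute a linear-size representation from which each member can be written out in time proportional to its length. We write $o$ for the total length of the output.

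The number, total length, intersections and enumeration of cut paths were left open in [3]. Our first result addresses all four.

**Theorem 1 (Structure and enumeration of cut paths).**

(a) *There are at most $2n-2$ maximal cut paths, of total length $O(n^2)$. Both bounds are tight.*

(b) *The intersection of two cut paths consists of at most three disjoint subpaths, which they visit in opposite orders.*

(c) *After $O(m)$-time preprocessing, one can decide in $O(1)$ time whether there is a cut path from one given node to another. All maximal cut paths can be identified in $O(m)$ time and enumerated in $O(m+o)$ time.*

### 1.3 Applications of cut paths

**Background.** A circular genome is modelled as a closed walk in an assembly graph, and a sample of several genomes as a set of closed walks [11, 15]. Such a set is rarely unique, so one reports the walks common to all solutions.

**Definition 2 ($k$-safe walk).** Fix a nonempty set $F\subseteq V\cup E$ and $k\in\{1,2,\dots,\infty\}$. A *cover* is a set of closed walks of positive length that together visit all of $F$. A walk is *$k$-safe* if every cover of size at most $k$ has a member containing it.

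For $F=V$, the cases $k=1$ and $k=\infty$ are the *safe* and *multi-safe* walks of [3]. The intermediate cases differ from both. For example, in a cycle with a self-loop added at every node, the arcs of the cycle are $k$-safe exactly when $k<n$.

**Safety-related previous works.** Tomescu and Medvedev [15] characterised the $1$-safe walks. For $F=E$ and $k=1$, the maximal ones can be listed in $O(mn)$ time [5], and in $O(m+o)$ time using *macrotigs* [6].

For multi-safe walks, Obscura Acosta et al. [11] gave an $O(m^2+n^3)$-time algorithm. This was improved in [3] to $O(mn)$ for identification and $O(mn+o)$ for enumeration. The *hydrostructure* [2] gives $O(mn)$ time for arc covers with any $k$, and extends to covers of a subset. We know of no better bound for any $k\ge2$.

Linear output-sensitive algorithms exist for two related problems with a fixed source and sink: subwalks of all $s$-$t$ walks [4], and non-contiguous safe sequences of $s$-$t$ walk covers. The latter were found through dominator trees by Sena et al. [12, 13].

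**Our results.** We obtain the optimal running time for the whole range of Definition 2.

**Theorem 3 (Optimal enumeration).** *For every nonempty $F\subseteq V\cup E$ and every $k\in\{1,2,\dots,\infty\}$, all maximal $k$-safe walks can be identified in $O(m)$ time and enumerated, without duplicates, in $O(m+o)$ time. The hidden constants do not depend on $k$ or $F$.*

We also determine how large the output can be.

**Theorem 4 (Number and total length).** *Let $F\subseteq V$. There are at most $2n-2$ maximal $k$-safe walks, and at most $n$ if $k=\infty$. Their total length is $O(n^2)$. For $F=V$, the bound $n$ is attained, and for every $k$ the total length can be $n^2/2$ in graphs with $O(n)$ arcs.*

The proof of Theorem 3 has two parts. First, every cut path lies in one of six dominator trees. This yields a family of *tracks*, of total length $O(n)$, containing all the cut paths relevant to safety. Second, the least size of a cover avoiding such a path is given by an alternating sum along the path (Theorem 13). Prefix sums then answer each safety question on a track in constant time.

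The remainder structure used in the second part is from [3]. Scanning a short family of walks with two pointers is the strategy of [6]. The terms of the alternating sum are computed by a weighted version of a result of Georgiadis, Italiano and Parotsidis [7].

**Notation.** Throughout, $G$ is strongly connected, has $n\geq2$ nodes, and is not a cycle. It may have self-loops but has no parallel arcs. A *join* has at least two incoming arcs, and a *split* has at least two outgoing arcs. SCC stands for strongly connected component. Symmetric statements are obtained by reversing all arcs. Running times refer to the word RAM.

A walk $(w_1,\dots,w_\ell)$ has *length* $\ell-1$ and *inner nodes* $w_2,\dots,w_{\ell-1}$. It is an *open path* if it repeats no node. Nodes and arcs count as walks of length zero and one. Closed walks are read periodically, so a subwalk may wrap around any number of times. This is the convention under which univocal extensions preserve safety, as they do in [3].

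The *univocal extension* $U(W)$ is obtained by prepending the only incoming arc while the first node is not a join, and appending the only outgoing arc while the last node is not a split. Since $G$ is not a cycle, each side grows by at most $n-1$ arcs.

A *core* is a walk of length at least two whose first inner node is a join and whose last inner node is a split. These are the cores of interleaved walks in [3], except for single arcs. The *anchor* of a walk of positive length is its first arc entering a join, or its last arc if no arc enters a join.

## 2 Cut paths and their dominator forests

We start from two facts proved in [3].

**Lemma 5 (Witness property [3]).** *Every cut path is an open path. A walk $P=(p_1,\dots,p_\ell)$ with $\ell\ge2$ is a cut path if and only if every $p_1$-$p_\ell$ walk contains it.*

Hence a cut path is the only open path between its endpoints. Its subpaths of positive length are cut paths, and its arcs are cut arcs. We also use the following observation repeatedly.

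> $(\ast)$ Concatenating walks that do not contain $P$, at nodes that are not inner nodes of $P$, cannot create an occurrence of $P$.

### 2.1 Overlaps and intersections

An *ear* of an open path $P$ is a walk of positive length with both ends on $P$, no inner node on $P$, and no arc of $P$.

**Lemma 6 (Ear property).** *Every ear of a cut path $P=(p_1,\dots,p_\ell)$ starts at $p_\ell$ or ends at $p_1$.*

*Proof.* Suppose an ear goes from $p_i$ to $p_j$ with $i<\ell$ and $j>1$. Follow $P$ to $p_i$, then the ear, then $P$ from $p_j$. This walk differs from $P$ and visits $p_1$ and $p_\ell$ only at its ends. It therefore does not contain $P$, contradicting Lemma 5. ∎

**Lemma 7 (Prefix property).** *Let $f=(u,v)$ enter a join. Of any two cut paths with first arc $f$, one is a prefix of the other. The last node of such a path reaches $v$ in $G-f$.*

*Proof.* Fix an in-neighbour $u'\ne u$ of $v$ and an open $u$-$u'$ path $Y$. Let $P$ be a cut path starting with $f$. Follow $Y$, then $(u',v)$, then $P$ from $v$. This walk visits $u$ only at its start, so by Lemma 5 it begins with $P$. As $(u',v)$ is not an arc of $P$, the path $P$ is a prefix of $Y$. Both claims follow. ∎

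*Proof of Theorem 1(a).* The cut arcs lie in the union of any spanning out-tree and spanning in-tree with a common root, so there are at most $2n-2$ of them. We show that distinct maximal cut paths have distinct anchors.

Suppose that $AfB$ and $A'fB'$ are distinct maximal cut paths with anchor $f$. In $A$ and $A'$ only the first node can be a join, so one is a suffix of the other. One of $B,B'$ is a prefix of the other: this is Lemma 7 if $f$ enters a join, and otherwise both have length zero. By maximality we may assume that $A$ is longer than $A'$ and that $B'$ is longer than $B$. In particular, $f$ enters a join.

Let $X$ be any walk from the start of $A$ to the end of $B'$. If $X$ avoided $f$, then by Lemma 7 we could continue it to the head of $f$ without using $f$. This is impossible because $Af$ is a cut path. So $X$ contains a walk from the tail of $f$ to the end of $B'$, and hence contains $fB'$. Tracing $X$ backwards from this occurrence, every step is forced until the start of $A$. Thus $AfB'$ is a cut path, contradicting maximality.

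The total length is therefore at most $2(n-1)^2$.

For tightness, take a star with at least three leaves and all arcs in both directions. By Lemmas 5 and 6, each of its $2n-2$ arcs is a maximal cut path.

Next, for $q\ge3$, let $G_q$ consist of a path $(x_1,\dots,x_q)$ and nodes $y_1,\dots,y_q$, with arcs $(x_q,y_i)$ and $(y_i,x_1)$ for all $i$. No walk $(y_i,x_1,\dots,x_q,y_j)$ is a cut path, since it is closed or has an ear through a third $y$-node. So the $2q$ cut paths $(x_1,\dots,x_q,y_i)$ and $(y_i,x_1,\dots,x_q)$ are maximal. Their total length is $2q^2=n^2/2$. ∎

*Proof of Theorem 1(b).* If $u$ precedes $v$ on both cut paths $P$ and $P'$, then their $u$-$v$ subpaths coincide. Hence the maximal common subpaths $X_1,\dots,X_t$, numbered along $P$, occur in reverse order on $P'$. If $t\ge4$, the part of $P'$ from $X_3$ to $X_2$ is an ear of $P$ violating Lemma 6. ∎

### 2.2 Six forests

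For a node $r$, call a walk $P=(p_1,\dots,p_\ell)$ with $\ell\ge2$ *$r$-forward* if every $r$-$p_\ell$ walk contains it. Call it *$r$-backward* if every $p_1$-$r$ walk contains it. In either case $P$ is a cut path.

**Lemma 8 (Three roots).** *Let $x$ be a split with distinct out-neighbours $y,y'$. Every cut path is $r$-forward or $r$-backward for some $r\in\{x,y,y'\}$.*

*Proof.* If $x,y,y'$ were all inner nodes of a cut path $P$, then one of $(x,y),(x,y')$ would be an ear violating Lemma 6. So some $r$ among them is not an inner node. If both a $p_1$-$r$ walk and an $r$-$p_\ell$ walk avoided $P$, then by $(\ast)$ their concatenation would contradict Lemma 5. ∎

Fix $r$. A node $u$ *dominates* $v$ if every $r$-$v$ walk visits $u$. This is the ancestor relation of the *dominator tree* $D$, which can be built in $O(m)$ time [1]. After linear preprocessing, ancestor and nearest common ancestor queries take constant time [8].

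An arc $(u,v)$ is a *bridge* if every $r$-$v$ walk uses it. Equivalently, $v\neq r$ and $v$ dominates all its in-neighbours other than $u$. In that case $u$ is the parent of $v$ in $D$. The bridges thus form a spanning subforest of $D$, the *bridge forest*.

For a join $v$ entered by a bridge $(u,v)$, let $\lambda(v)$ be the nearest common ancestor in $D$ of its in-neighbours other than $u$. The bridge forest and $\lambda$ can be computed in $O(m)$ time.

**Lemma 9 (Dominator characterisation).** *A walk $P=(p_1,\dots,p_\ell)$ with $\ell\ge2$ is $r$-forward if and only if it is a path in the bridge forest and $p_\ell$ dominates $\lambda(p_i)$ for every inner join $p_i$.*

*Proof.* Let $P$ be $r$-forward. An $r$-$p_i$ walk avoiding $(p_{i-1},p_i)$ could be continued along $P$ to an $r$-$p_\ell$ walk avoiding that arc. So all arcs of $P$ are bridges.

Suppose an inner node $p_i$ has an in-neighbour $u\ne p_{i-1}$ that is not dominated by $p_\ell$. Walk from $r$ to $u$ avoiding $p_\ell$, take $(u,p_i)$, and follow $P$. This walk visits $p_\ell$ only at its end and does not end with $P$, a contradiction.

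Conversely, assume the conditions, and stop an $r$-$p_\ell$ walk at its first visit to $p_\ell$. No earlier node is dominated by $p_\ell$. So for $i\geq2$ the walk can enter $p_i$ only from $p_{i-1}$. As $r\notin\{p_2,\dots,p_\ell\}$, it ends with $P$. ∎

In particular, subpaths of positive length of $r$-forward paths are $r$-forward. Let $\operatorname{top}(v)$ be the first node of the longest $r$-forward path ending at $v$, or $v$ itself if $v$ is a root of the bridge forest. For other $v$, Lemma 9 shows that $\operatorname{top}(v)$ is the lowest proper forest ancestor $u$ of $v$ that is a forest root, or is a join with $\lambda(u)$ not dominated by $v$.

**Lemma 10 (Tracks).** *For a fixed $r$, all values $\operatorname{top}(v)$ can be computed in $O(m)$ time. Moreover, in $O(m)$ time one can compute open paths, called tracks, of total length at most $6(n-1)$, such that every core that is a cut path is a subpath of a track.*

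*Proof.* Let $a(v)$ be the lowest forest ancestor of $v$, including $v$, that is a forest root or a join. Call a bridge $(v,w)$ *heavy* if $a(v)$ is not a forest root and $w$ dominates $\lambda(a(v))$. Siblings dominate disjoint sets, so at most one heavy arc leaves each node. The heavy arcs therefore form node-disjoint paths. If a bridge $(v,w)$ is not heavy, then $\operatorname{top}(w)=a(v)$.

Consider a maximal heavy path $(h_1,\dots,h_s)$ with $s\ge2$. The node $h_1$ is entered by a bridge that is not heavy, so $\operatorname{top}(h_1)$ is known. For each join $h_i$, the nearest common ancestor of $h_s$ and $\lambda(h_i)$ is a node $h_{d(i)}$ with $d(i)\ge i$. A node $h_j$ dominates $\lambda(h_i)$ exactly when $j\le d(i)$.

Hence $\operatorname{top}(h_j)=h_i$ for the last join $h_i$ with $d(i)<j$. If there is no such join, then $\operatorname{top}(h_j)=\operatorname{top}(h_1)$. Bucketing the indices $i$ by $d(i)$ and keeping a running maximum gives all these values in $O(s)$ time.

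Make each maximal heavy path, preceded by the bridge entering it, a track. These tracks are arc-disjoint, so their total length is at most $n-1$.

Let $P=(p_1,\dots,p_\ell)$ be an $r$-forward core and let $2\le j<\ell$. Then $a(p_j)$ is an inner join of $P$. The node $p_{j+1}$ dominates $p_\ell$, which dominates $\lambda(a(p_j))$ by Lemma 9. So $(p_j,p_{j+1})$ is heavy, and $P$ lies on a track.

Apply this construction to $G$ and to its reverse, for each of the roots in Lemma 8. The reverse of a core is a core of the reversed graph, so all required cores are covered. ∎

*Proof of Theorem 1(c).* There is an $r$-forward path from $u$ to $v$ exactly when $u$ properly dominates $v$ and $\operatorname{top}(v)$ dominates $u$. Testing this in the six forests answers a query in constant time.

Every maximal cut path runs from $\operatorname{top}(v)$ to $v$ in one of the six forests, which gives at most $6n$ candidates. A candidate is non-maximal exactly when a one-arc extension of it is $r$-forward or $r$-backward for one of the three roots. The candidate then has the same property.

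So it suffices to test for extensions in each forest where the query for the candidate succeeds. An $r$-forward $u$-$v$ path extends to the left, as an $r$-forward path, exactly when $\operatorname{top}(v)\ne u$. It extends to the right exactly when $\operatorname{top}(w)$ dominates $u$ for some forest child $w$ of $v$. The second test takes constant time if we store at $v$ the highest of these nodes $\operatorname{top}(w)$.

We report a maximal candidate only from the first forest in which its query succeeds. It is written out by following parent pointers. ∎

## 3 A telescoping formula for safety

Assume $F\subseteq V$; arcs in $F$ are treated at the end of Section 4. The *avoidance number* $\kappa(W)$ is the least size of a cover in which no member contains $W$, or $\infty$ if there is no such cover. A finite avoidance number is at most $|F|\le n$. Thus $W$ is $k$-safe exactly when $\kappa(W)>\min(k,n)$.

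A closed walk contains $W$ if and only if it contains $U(W)$, so $\kappa(W)=\kappa(U(W))$. Let $W$ have positive length.

- If an inner join occurs at or before an inner split, then $U(W)=U(C)$, where $C$ is the core running from the anchor of $W$ to its last arc leaving a split.
- Otherwise $U(W)=U(e)$, where $e$ is the anchor of $W$.

It therefore suffices to compute $\kappa$ for nodes, arcs and cores.

Give each SCC $K$ of a subgraph of $G$ the weight
$$
\omega(K)=\begin{cases}0&\text{if }K\cap F=\emptyset,\\ 1&\text{if $K$ meets $F$ and contains an arc},\\ n+1&\text{if $K$ meets $F$ and contains no arc}.\end{cases}
$$
The *weight* of a subgraph is the sum of the weights of its SCCs. For $z\in V\cup E$, let $c(z)$ be the weight of $G-z$. Write $\langle t\rangle=t$ for $t\le n$ and $\langle t\rangle=\infty$ otherwise.

Every closed walk in $G-z$ stays within one SCC, and an SCC containing an arc can be covered by one closed walk. Therefore
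$$
\kappa(z)=\infty\ \text{ for }z\in F,\qquad \kappa(z)=\langle c(z)\rangle\ \text{ for }z\in (V\cup E)\setminus F. \tag{1}
$$

### 3.1 The remainder structure of a core

Let $P=(p_1,\dots,p_\ell)$ be a core that is a cut path, with first arc $f$, last arc $g$ and set of inner nodes $I$. Following [3], let $R^+$ be the set of nodes reachable from $p_1$ in $G-g$, and let $R^-$ be the set of nodes reaching $p_\ell$ in $G-f$. Put
$$S^+=R^+\setminus I,\qquad S^-=R^-\setminus I,\qquad \bar S=V\setminus(R^+\cup R^-).$$
The next two lemmas are essentially from [3]. We prove them in the form we need.

**Lemma 11 (Remainder structure).**

(a) *$R^+\cap R^-=I$. In particular, $p_1\in S^+$ and $p_\ell\in S^-$.*

(b) *The only arc leaving $S^+$ is $f$, and the only arc entering $S^-$ is $g$. An arc outside $P$ with tail in $I$ has its head in $S^+$. An arc outside $P$ with head in $I$ has its tail in $S^-$.*

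(c) *$R^+$ is the SCC of $p_{\ell-1}$ in $G-g$, and $R^-$ is the SCC of $p_2$ in $G-f$.*

*Proof.* (a) Clearly $I\subseteq R^+\cap R^-$. For any other node $v$ of the intersection, concatenate a $p_1$-$v$ walk avoiding $g$ with a $v$-$p_\ell$ walk avoiding $f$. By $(\ast)$ this contradicts Lemma 5.

(b) By definition, only $g$ can leave $R^+$ and only $f$ can enter $R^-$. An arc leaving $S^+$ is not $g$, so it ends in $I$. It then enters $R^-$, and hence equals $f$. An arc outside $P$ with tail in $I$ ends in $R^+$, and by Lemma 6 it does not end in $I$. The other claims are symmetric.

(c) By (b), every node of $S^+$ reaches $p_1$ inside $S^+$. Every node of $I$ reaches the split $p_{\ell-1}$ along $P$, and this split has an out-neighbour in $S^+$. Finally, $p_1$ reaches all of $R^+$ in $G-g$, and no arc of $G-g$ leaves $R^+$. The claim for $R^-$ is symmetric. ∎

**Lemma 12 (Avoidable cores).** *If a core $P=(p_1,\dots,p_\ell)$ is not a cut path, then $\kappa(P)=1$.*

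*Proof.* We construct a closed walk through all nodes that avoids $P$. Passing to a subwalk, we may assume that every shorter core in $P$ is a cut path. We may also assume that the first arc $f$ and the last arc $g$ are cut arcs, since otherwise we can work in $G-f$ or $G-g$.

We first show that $p_\ell$ is not an inner node of $P$. Let $X$ be the SCC of $p_{\ell-1}$ in $G-g$. All nodes reach $p_{\ell-1}$ without $g$, so $X$ consists of the nodes reachable from $p_{\ell-1}$ in $G-g$. Thus $X$ contains another arc leaving this split, and $p_\ell\notin X$.

If $p_\ell$ were an inner node, there would be an index $2<j<\ell$ with $p_{j-1}\notin X$ and $p_j\in X$. The node $p_j$ also has an in-neighbour in $X$, so it is a join. Then $(p_{j-1},\dots,p_\ell)$ is a shorter core, and hence a cut path. Lemma 11(c) gives $p_{j-1}\in X$, a contradiction. Symmetrically, $p_1$ is not an inner node.

Now follow $P$ to $p_{\ell-1}$, leave by an arc other than $g$, and continue until first reaching $p_1$ or $p_\ell$. This walk covers the inner nodes of $P$. It avoids $P$, because it differs from $P$ and meets $\{p_1,p_\ell\}$ only at its ends.

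Since $P$ is not a cut path, any two nodes are connected by a walk avoiding $P$. By $(\ast)$, we can use such walks to visit all remaining nodes and return to $p_1$. ∎

### 3.2 The formula

For a core $P$ that is a cut path, put $\delta(P)=1$ if $F$ meets $I$ and misses at least one of $S^+,S^-$. Otherwise put $\delta(P)=0$. Note that $\delta(P)=0$ when $F=V$.

**Theorem 13 (Telescoping formula).** *Let $P=(p_1,\dots,p_\ell)$ be a core that is a cut path, and let $e_i=(p_i,p_{i+1})$. Then*
$$
\kappa(P)=\Big\langle\ \sum_{i=1}^{\ell-1}c(e_i)-\sum_{i=2}^{\ell-1}c(p_i)-\delta(P)\ \Big\rangle .
$$

*Proof.* We first describe the closed walks avoiding $P$. Such a walk does not use both $f$ and $g$, by Lemma 5. Suppose it omits $g$. It cannot leave $R^+$, so it lies in $R^+$ or is disjoint from $R^+$. In the second case it also omits $f$, so it lies in $R^-$ or in $\bar S$. The case where it omits $f$ is symmetric. Conversely, closed walks inside $R^+$, $R^-$ or $\bar S$ avoid $P$.

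Let $\sigma$ be the weight of $G[\bar S]$. By Lemma 11(c), each of $R^+$ and $R^-$ can be covered by one closed walk. The number of these two sets needed to cover $F\setminus\bar S$ is $\omega(R^+)+\omega(R^-)-\delta(P)$. Hence
$$
\kappa(P)=\big\langle \sigma+\omega(R^+)+\omega(R^-)-\delta(P)\big\rangle. \tag{2}
$$

For $1\le i\le\ell-1$, let $\alpha_i$ be the weight of $G[S^+\cup\{p_2,\dots,p_i\}]$. For $2\le i\le\ell$, let $\beta_i$ be the weight of $G[S^-\cup\{p_i,\dots,p_{\ell-1}\}]$. Thus $\alpha_{\ell-1}=\omega(R^+)$ and $\beta_2=\omega(R^-)$.

Delete an arc or an inner node $z$ of $P$. By Lemma 11(b), no arc then leaves the set formed by $S^+$ and the inner nodes before $z$. Likewise, no arc enters the set formed by $S^-$ and the inner nodes after $z$. So the SCCs of $G-z$ are those induced by these two sets and by $\bar S$. This gives
$$
c(e_i)=\alpha_i+\sigma+\beta_{i+1},\qquad c(p_i)=\alpha_{i-1}+\sigma+\beta_{i+1}.
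$$
Consequently,
$$
\sum_{i=1}^{\ell-1}c(e_i)-\sum_{i=2}^{\ell-1}c(p_i)
=c(e_1)+\sum_{i=2}^{\ell-1}(\alpha_i-\alpha_{i-1})
=\sigma+\alpha_{\ell-1}+\beta_2 .
$$
Substituting in (2) proves the theorem. ∎

The terms of the formula depend on single deletions only, so they can be shared among all paths. For $F=V$, counting components and finding their extreme sizes under all single deletions is done in [7]. Appendix A proves the weighted form below, using the framework of that paper.

**Lemma 14 (Single failures).** *In $O(m)$ total time one can compute $c(z)$ for all $z\in V\cup E$ and, for every arc $e=(u,v)$, the numbers of nodes of $F$ in the SCCs of $u$ and of $v$ in $G-e$.*

By Lemma 11(c), these numbers include $|F\cap R^+|$ and $|F\cap R^-|$. Comparing them with $|F\cap I|$ gives $\delta(P)$.

**Corollary 15 (Verification).** *After $O(m)$-time preprocessing, $\kappa(W)$ can be computed in time linear in the size of $W$ for any walk $W$ given by its arcs. It can be computed in $O(1)$ time for a subpath of a track given by its two end positions.*

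*Proof.* Reduce $W$ to a node, an arc or a core, as at the start of this section. Nodes and arcs are handled by (1). A core is a cut path exactly when it is an open path and the query of Theorem 1(c) succeeds for its endpoints. Then apply Lemma 12 or Theorem 13.

Subpaths of tracks are open paths. For each track, store the nearest join and split on either side of every position. Also store prefix sums of $c$ and of the indicator of $F$. Every step then takes constant time. ∎

## 4 Linear-time enumeration of all maximal $k$-safe walks

Call $W$ *saturated* if $W=U(W)$. Call a $k$-safe walk *right-maximal* if appending any arc destroys $k$-safety, and define *left-maximal* symmetrically. Subwalks of $k$-safe walks are $k$-safe. So the maximal $k$-safe walks are those that are both left- and right-maximal, and they are all saturated.

For a $k$-safe arc $f$ entering a join, let $C_f$ be the longest $k$-safe core with first arc $f$. If there is no such core, let $C_f=f$. By Lemmas 12 and 7, $C_f$ is well defined.

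**Lemma 16 (Right-maximal walks).** *The saturated right-maximal $k$-safe walks are exactly the following, and they are pairwise distinct:*

1. *$U(C_f)$, for each $k$-safe arc $f$ entering a join;*
2. *$U(y)$, for each $k$-safe split $y$ with no $k$-safe outgoing arc.*

*Proof.* Let $W$ be saturated. Suppose some arc of $W$ enters a join, and let $f$ be the first such arc. Then $W=U(f)$, or $W=U(C)$ for a core $C$ starting with $f$. Conversely, all these walks have $f$ as their first arc entering a join.

By Lemmas 12 and 7, the $k$-safe walks among them form a chain under the prefix relation. Appending an arc and taking the univocal extension does not change $f$. So the only right-maximal member of the chain is its longest one, $U(C_f)$.

If no arc of $W$ enters a join, then $W=U(y)$, where the split $y$ is the last node of $W$. For every arc $g$ leaving $y$ we have $U(Wg)=U(g)$. So $Wg$ is $k$-safe exactly when $g$ is.

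In both cases $f$ or $y$ can be read off from $W$, which proves distinctness. ∎

*Proof of Theorem 3.* First let $F\subseteq V$, and carry out the preprocessing of Corollary 15. This also determines all $k$-safe nodes and arcs.

**Finding the cores.** Consider a track $(t_1,\dots,t_s)$. For $i<s$, let $j(i)$ be the largest $j>i$ such that $(t_i,\dots,t_j)$ is $k$-safe, or $j(i)=i$ if there is none. The function $j(i)$ is nondecreasing, so two pointers compute it with $O(s)$ constant-time tests.

Suppose $t_{i+1}$ is a join. The longest $k$-safe core on this track starting at $t_i$ ends one step after the last split among $t_{i+1},\dots,t_{j(i)-1}$. If there is no split among these nodes, there is no such core.

By Lemmas 12 and 10, every $k$-safe core lies on a track. Keeping the longest core found for each first arc therefore gives all $C_f$ in $O(n)$ further time.

**Selecting the maximal walks.** Lemma 16 now gives a duplicate-free list of the saturated right-maximal walks. Symmetrically, we obtain the list of saturated left-maximal walks. Each entry is stored as a node, an arc, or an interval of a track. We intersect the two lists by giving each walk a key that determines it uniquely.

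For a core $C$, the walk $U(C)$ determines $C$. A $k$-safe core is in turn determined by its first and last arcs, by Lemma 5. We use this pair as the key. Each list has at most one such entry per first arc, by Lemma 16 and its symmetric version together with Lemma 7, after discarding from the left-maximal list every core that is not $C_f$ for its first arc $f$. The discarded cores are not right-maximal, and the test is one table lookup each.

For $z\in V\cup E$, the walk $U(z)$ has no inner join at or before an inner split, so it differs from every $U(C)$. To find its key, step from a non-split node to its outgoing arc, and from an arc to its head if the head is not a join. Repeat until reaching a split or an arc entering a join, and call it $z^*$. The steps preserve $U(z)$, and they terminate because $G$ is not a cycle.

As in Lemma 16, $z^*$ can be read off from $U(z)$. Hence $U(z)=U(z')$ exactly when $z^*=z'^*$. With memoisation, all these keys are computed in $O(m)$ time.

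Table lookups now intersect the lists in $O(m)$ time. Each surviving walk is written out by copying its stored part and following the forced arcs on both sides. This takes time proportional to its length.

**Arcs in $F$.** For general $F\subseteq V\cup E$, subdivide every arc, and replace each arc of $F$ by its subdividing node. The new graph has $O(m)$ nodes and arcs, and its covers correspond to those of $G$. Its maximal $k$-safe walks start at joins and end at splits, which are original nodes. So they correspond exactly to the maximal $k$-safe walks of $G$, with doubled lengths. ∎

## 5 The number and length of maximal safe walks

*Proof of Theorem 4.* Call an arc *counted* if it is $k$-safe and its head is a join or a split. By Lemma 16, the maximal $k$-safe walks of positive length have distinct anchors, and these anchors are counted. A maximal walk of length zero is a node incident with no $k$-safe arc. If $n'$ nodes are incident with $k$-safe arcs, there are thus at most $n-n'$ maximal walks of length zero.

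Since $F\subseteq V$, all $k$-safe arcs are cut arcs, so they lie in the union of two trees. If $n'>0$, there are therefore at most $2n'-2$ of them. In all cases there are at most $2n-2$ maximal walks. Each is the univocal extension of an open path, so it has length at most $3(n-1)$.

Now let $k=\infty$. It suffices to show that the counted arcs form a forest when directions are ignored, since there are then at most $n'$ of them.

For $v\in F$, let $B(v)$ be the set of arcs used by every closed walk of positive length through $v$. An arc is $\infty$-safe exactly when it belongs to some $B(v)$. Call $v$ *extremal* if $B(v)$ is inclusion-maximal among these sets.

We claim that every cycle through an extremal node $v$ has an uncounted arc. Suppose $v$ is a join and $e$ enters $v$. Then $e\notin B(v)$. If $e\in B(v')$ for some $v'\in F$, then every closed walk of positive length through $v'$ visits $v$. This gives $B(v')\supseteq B(v)\cup\{e\}$, contradicting extremality. So no arc entering $v$ is counted. Symmetrically, if $v$ is a split, no arc leaving $v$ is counted. If $v$ is neither, its incoming arc is uncounted by definition. Thus all incoming arcs or all outgoing arcs of $v$ are uncounted.

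We build a spanning subgraph $H$, initially without arcs. We maintain that its weak components are strongly connected and that its counted arcs form a forest.

Process the extremal nodes in any order. If $v$ is incident with an arc of $H$, it already lies on a cycle of $H$. Otherwise, contract the components of $H$, choose a cycle through $v$ in the contracted graph, and add its arcs to $H$. The components on this cycle merge into one strongly connected component. One of the new arcs is uncounted, so the counted arcs still form a forest.

At the end, every extremal $v$ lies on a cycle of $H$, so $H$ contains $B(v)$. Hence $H$ contains every counted arc, which proves the bound $n$.

For tightness, let $F=V$. A complete digraph on $n\ge3$ nodes has no cut arcs, so its $n$ nodes are its maximal multi-safe walks.

In the graph $G_q$ of Section 2.1, the $q$ walks
$$U(y_i)=(x_1,\dots,x_q,y_i,x_1,\dots,x_q)$$
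are $k$-safe for every $k$. Any one-arc extension contains a core $(y_a,x_1,\dots,x_q,y_b)$. Such a core is not a cut path, so by Lemma 12 these walks are maximal. Their total length is $2q^2=n^2/2$, and $G_q$ has $3q-1$ arcs. ∎

## 6 Conclusions and future work

Maximal cut paths and maximal $k$-safe walks can be enumerated in time linear in the input and output, for every $k$ and every set to be covered. For node covers, the worst-case total length is $\Theta(n^2)$. The earlier $O(mn)$ bound is therefore tight only for sparse graphs.

We have not determined the exact maximum number of maximal $k$-safe walks for finite $k$. Our results also concern closed walks only. For covers by $s$-$t$ walks, the bounds in [2] are $O(mn+o)$ or larger, and it would be interesting to know whether the telescoping formula extends to those models.

## A Single failures in linear time

*Proof of Lemma 14.* Subdivide every arc by a node outside $F$. This preserves the weights and reduces all deletions to node deletions. An SCC now contains an arc exactly when it has at least two nodes, so $\omega(K)$ is determined by $|K|$ and $|K\cap F|$.

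Fix an original node $r$, its dominator tree $D$, and a depth-first search tree $T$ rooted at $r$. Let $L(w)$ be the SCC of $w$ in the subgraph induced by the descendants of $w$ in $T$. These sets are the descendant sets of the *loop nesting tree* [14], which can be built in $O(m)$ time [1]. Write $h(w)$ for the parent of $w$ in that tree, and $\operatorname{dom}(w)$ for the set of dominators of $w$ other than $w$.

Primes denote the same objects in the reversed graph. We call dominators in the reversed graph *post-dominators*. If an SCC of $G-z$ does not contain $r$, then $z$ dominates all its nodes, or post-dominates all its nodes, or both.

**Dominated components.** Let $K$ be an SCC of $G-z$ dominated by $z$, and let $w$ be its first node in the search. All of $K$ descends from $w$ in $T$ [10], whereas $z$ is a proper ancestor of $w$. Hence $K=L(w)$.

Now let $w\neq r$ and $z\in\operatorname{dom}(w)$. If $z\in\operatorname{dom}(h(w))$, then $L(h(w))$ is strongly connected in $G-z$, so $L(w)$ is not an SCC. Conversely, suppose $L(w)$ is not an SCC of $G-z$. By the previous paragraph, the SCC of $w$ is a larger loop. It then contains $h(w)$, so $z\in\operatorname{dom}(h(w))$.

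Thus $L(w)$ is an SCC of $G-z$ dominated by $z$ exactly when $z$ belongs to
$$A(w)=\operatorname{dom}(w)\setminus\operatorname{dom}(h(w)).$$
Since $L(h(w))$ is strongly connected and avoids $\operatorname{dom}(h(w))$, we have $\operatorname{dom}(h(w))\subseteq\operatorname{dom}(w)$. So $A(w)$ is a vertical path of $D$, possibly empty. Symmetrically, the vertical paths $A'(w)$ of $D'$ describe the post-dominated components.

**Removing double counts.** Let $K=L(w)$ with $A(w)\ne\emptyset$, and let $Z$ be the set of all $z$ for which $K$ is an SCC of $G-z$. Choose a walk $Y$ that leaves $K$, passes through distinct nodes outside $K$, and returns to $K$. Every $z\in Z$ lies on $Y$. Order $Z$ along $Y$.

Suppose $z$ precedes $z'$ and $z$ dominates $K$. Then $z'$ dominates $K$ too. Otherwise, a path from $r$ to $K$ avoiding $z'$ would pass through $z$. Together with the initial part of $Y$, it would put $z$ in the same SCC as $K$ in $G-z'$. Moreover, $z$ dominates $z'$, because $z'$ reaches $K$ along $Y$ without visiting $z$.

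So $A(w)$ is a final segment of $Z$, ordered from top to bottom in $D$. Symmetrically, the post-dominators of $K$ in $Z$ form an initial segment, ordered from bottom to top in $D'$.

The two segments overlap exactly when the top node of $A(w)$ post-dominates $w$. In that case $K=L'(w')$, where $w'$ is the first node of $K$ in the reverse search. The overlap is the part of $A(w)$ from its top node down to the top node of $A'(w')$. Removing it leaves a vertical path $A^*(w)$. If there is no overlap, put $A^*(w)=A(w)$.

Every pair $(z,K)$, with $K$ an SCC of $G-z$ not containing $r$, now occurs exactly once. It has either the form $(z,L(w))$ with $z\in A^*(w)$, or the form $(z,L'(w))$ with $z\in A'(w)$.

**Accumulation.** Bottom-up passes over the loop nesting trees give the size and the number of $F$-nodes of every loop, as well as all nodes $w'$. The top nodes of the vertical paths are ancestors at known depths. They can be read from the stack during one traversal of each dominator tree.

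To add a value along a vertical path, add it at the bottom node and subtract it at the parent of the top node, if there is one. Subtree sums then give all totals. We do this for $\omega(K)$, $|K|$ and $|K\cap F|$. For $z\neq r$, subtraction gives the size and the number of $F$-nodes of the remaining SCC, the one containing $r$, and hence its weight. This yields all $c(z)$ in $O(m)$ time.

Finally, let $z$ subdivide $(u,v)$. It does not post-dominate $v$, since an open path from $v$ to $r$ cannot use $z$. If $z$ dominates $v$, then $v$ is the first node of its SCC in the search, and that SCC is $L(v)$. Otherwise $v$ lies in the SCC of $r$. In both cases the number of $F$-nodes is already known. The argument for $u$ is symmetric. ∎
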